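# Near-Best Rational Approximation and Optimality of Adaptive $H^2$-Model Reduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that near-best rational approximations in least-squares norms can be computed in polynomial time. Given a stable linear system and $n\le N$, one semidefinite program and one Riccati equation produce a stable system of order at most $N$. Up to an arbitrarily small additive term, its squared $H^2$-error is at most $\frac{N+1}{N+1-n}$ times the global minimum for order $n$. Alternating this routine with greedy interpolation gives an instance optimal adaptive method for every function in $H^2$. For weighted data on a line or circle, a reweighted linear least-squares iteration comes arbitrarily close to the same factor with degree $2N$.

## 1 Introduction

Newman's theorem [Ne] that rational functions of degree $n$ approximate $|x|$ on $[-1,1]$ with error $O(e^{-\sqrt n})$ showed that free poles resolve singularities about as well as graded meshes with variable polynomial degree. The same approximation problem arises when a large linear system is replaced by a small one, or when a model is fitted to a measured frequency response. In least-squares norms these two tasks are called $H^2$-model reduction and rational least-squares fitting; see the book [ABG]. Both are nonconvex and can have many local minima.

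Little is known about how close the algorithms in use come to the global minimum. The iterative rational Krylov algorithm [GAB] seeks a stationary point, and converges locally for symmetric systems [FBG]. The Sanathanan–Koerner iteration [SK] and vector fitting [GS] need not converge [LA]. The AAA algorithm [NST] comes with no bound in terms of the best error. Algebraic methods find the global minimum by enumerating stationary points [AVD], without a polynomial bound on the cost. The a priori estimates for balanced truncation [Gl] and for the Steiglitz–McBride method [RM] involve Hankel singular values, which can exceed the best $H^2$-error by any factor. Computable lower bounds for that error were derived in [BCQ].

Guarantees relative to the optimum do exist in other norms. The Hankel-norm problem is solved exactly [AAK, Gl], and the scalar $H^\infty$ problem within a factor of order $n$ [Me]. For least-squares norms it has been open, to our knowledge even for scalar functions, whether a polynomial-time algorithm can come within constant factors of the best degree and error. We answer this question affirmatively.

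We start from the work of Canuto, Nochetto, Stevenson and Verani on $hp$-adaptive finite elements [CNSV]. They obtain instance optimality by alternating a crude error reduction with a coarsening routine that need only be *near-best*: it may lose one constant in size and another in accuracy. Their coarsening routine is Binev's tree algorithm [Bi, BDV], which works on a modified error functional. Such loops go back to [CDD] and were used for low-rank tensors in [BD]. We construct both routines for rational functions, where no tree is available.

### 1.1 Challenges of rational approximation

Let $H^2$ be the Hilbert space of power series $f(z)=\sum_{k\ge0}f_kz^k$ on the unit disc $\mathbb D$, with $f_k\in\mathbb C^{\ell_1\times\ell_2}$ and $\|f\|^2=\sum_k|f_k|^2<\infty$. Here $|\cdot|$ is the Euclidean or Frobenius norm. Let $\mathcal R\subset H^2$ consist of the functions
$$R(z)=C(I-zA)^{-1}B\qquad\text{with spectral radius }\rho(A)<1 .$$
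The degree of $R$ is the smallest possible order of $A$. It is subadditive and equals the McMillan degree of the transfer function $C(zI-A)^{-1}B$. We set
$$\sigma_n(f):=\inf_{\deg R\le n}\|f-R\|,\qquad n(f,\varepsilon):=\min\{\deg R:\ R\in\mathcal R,\ \|f-R\|\le\varepsilon\}.$$
Two scalar examples show why the obvious strategies fail.

**Example 1: Balanced truncation.** For $M\ge2$ and $0<t<1$, let
$$f=1+3g,\qquad g(z)=\frac{(1-t^2)z^{M-1}}{1-tz^M}.$$
Then $\sigma_1(f)\le3\|g\|=3\sqrt{1-t^2}\to0$ as $t\to1$. The function $g$ is the backward shift of a Blaschke product of degree $M$, so its Hankel matrix is a partial isometry of rank $M$. Hence the symmetric matrix $\mathsf H=(f_{i+j})$ has its $M$ largest singular values in $[2,4]$. Since $|\mathsf He_0-e_0|=3\|g\|$, the corresponding singular vectors have zeroth entries of size at most $3\|g\|$.

The constant term of the balanced truncation of order $N\le M$ is the $(0,0)$ entry of the truncated singular value decomposition of $\mathsf H$. It therefore tends to $0$, whereas $f(0)=1$. Order $M$ thus leaves an error of at least $1-o(1)$, although order one suffices for an error $o(1)$.

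**Example 2: Adding poles one at a time.** The function $f(z)=z$ has degree two, but is not a finite combination of the kernels $k_a(z)=(1-\bar az)^{-1}$. Any such combination that interpolates $f$ at $J$ points has degree at least $J-1$, as one sees by counting the zeros of the error. A method that only accumulates interpolation points therefore produces unbounded degrees as the tolerance decreases. As in $hp$-approximation, earlier choices have to be revisable.

### 1.2 Our contributions

Our main result, Theorem 3.1, is a polynomial-time algorithm that takes $F\in\mathcal R$, integers $1\le n\le N$ and $\eta>0$, and returns $R\in\mathcal R$ with
$$\deg R\le N,\qquad \|F-R\|^2\le\frac{N+1}{N+1-n}\big(\sigma_n(F)^2+\eta^2\big).\tag{1.1}$$
The cost depends polynomially on $\log(1/\eta)$. The factor has the form familiar from tree approximation. It is independent of the order of $F$, its poles, and the numbers of inputs and outputs. It equals $n+1$ for $N=n$, equals $2$ for $N=2n-1$, and tends to $1$ as $N/n\to\infty$.

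We use this algorithm as the coarsening step in the loop of [CNSV]. For any $f\in H^2$, $\kappa>1$ and $0<\beta<\sqrt{1-1/\kappa}$, the loop produces errors at most $\varepsilon_i=2^{-i}\|f\|$ with degrees at most $\kappa\,n(f,\beta\varepsilon_i)$. The intermediate degrees obey a bound of the same kind. Theorem 4.1 is the counterpart of (1.1) for sampled data. Three issues have to be resolved.

**Making the degree convex.** Descriptions of reduced models by matrix inequalities with a rank constraint are classical [Gr], and so is the heuristic of replacing rank by trace [FHB]. We use a formulation in which the low-rank matrix lies between $0$ and $I$ and the remaining constraint is homogeneous. A trace bound can then be converted into a bound on the number of positive eigenvalues by rescaling, at the cost of the factor in (1.1).

**Returning to a rational function.** From this eigenvalue count we construct a stable reduced model. This step is a weighted state-space form of the Adamjan–Arov–Krein theorem [AAK, Gl]; for the relation of that theory to $H^2$ see [BS]. We give a direct proof using Krein's fixed-point argument for invariant subspaces, in the spirit of [BH].

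**Linearizing without knowing the denominator.** For sampled data, the iteration of [SK] weights the linearized residual by $1/|q|^2$, where $q$ is the previous denominator. We use $1/\sum_k|q_k|^2$ for a whole basis of denominators, and adjust the basis until all normalized combinations have nearly equal residuals. The balancing condition resembles that of Tyler's scatter estimator [Ty].

Costs are counted in exact arithmetic, with spectral and Schur decompositions of matrices and pencils charged at cubic cost. We do not study rounding errors, and we do not know whether the factor in (1.1) is the best attainable in polynomial time. The adaptive loop uses an approximate maximization over $\mathbb D$ whose cost we do not estimate. Theorems 3.1 and 4.1 do not depend on that step.

Sect. 2 contains the adaptive loop and the error reduction routine, Sect. 3 the proof of (1.1), and Sect. 4 the results for sampled data. For Hermitian matrices or forms, $X\preceq Y$ and $X\prec Y$ mean that $Y-X$ is positive semidefinite and positive definite, respectively. The spectral norm is $\|\cdot\|_2$.

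## 2 An adaptive framework

### 2.1 Definitions and assumptions

Fix $0\ne f\in H^2$ and constants $0<b<1<\kappa$. We use two routines.

- $R=\mathbf{NEARBEST}(\varepsilon,v)$ takes $\varepsilon>0$ and $v\in\mathcal R$, and returns $R\in\mathcal R$ with
$$\|v-R\|\le\varepsilon,\qquad \deg R\le\kappa\,n(v,b\varepsilon).\tag{2.1}$$
- $v=\mathbf{REDUCE}(\tau,R)$ takes $\tau>0$ and a current approximation $R\in\mathcal R$, and returns $v\in\mathcal R$ with $\|f-v\|\le\tau$.

Only **REDUCE** accesses $f$.

### 2.2 The adaptive method

Choose $\mu\in(0,1)$ so small that $\beta:=b(1-\mu)-\mu>0$.

> **ADAPT**$(f)$
>
> $R_0:=0$; $\varepsilon_0:=\|f\|$
>
> for $i=1,2,\dots$ do
>
> $\qquad\varepsilon_i:=\varepsilon_{i-1}/2$
>
> $\qquad v_i:=\mathbf{REDUCE}(\mu\varepsilon_i,R_{i-1})$
>
> $\qquad R_i:=\mathbf{NEARBEST}((1-\mu)\varepsilon_i,v_i)$

The following argument is that of [CNSV, Theorem 2.1].

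**Theorem 2.1.** *For all $i\ge0$, we have $\|f-R_i\|\le\varepsilon_i$ and $\deg R_i\le\kappa\,n(f,\beta\varepsilon_i)$.*

*Proof.* The case $i=0$ is trivial. For $i\ge1$, the first bound is the triangle inequality. If $\|f-R\|\le\beta\varepsilon_i$, then $\|v_i-R\|\le(\beta+\mu)\varepsilon_i=b(1-\mu)\varepsilon_i$. Hence (2.1) gives $\deg R_i\le\kappa\deg R$. $\square$

### 2.3 A realization of REDUCE

For $e\in H^2$ let
$$\|e\|_*:=\sup_{a\in\mathbb D}(1-|a|^2)^{1/2}|e(a)|\le\|e\|,$$
and fix $\theta\in(0,1)$. We apply the orthogonal greedy algorithm with the kernels $k_a$ as dictionary; compare [QW].

> $v=\mathbf{REDUCE}(\tau,R)$
>
> $e_0:=f-R$; $j:=0$
>
> while $\|e_j\|>\tau$ do
>
> $\qquad$ select $a_j\in\mathbb D$ with $(1-|a_j|^2)|e_j(a_j)|^2\ge\theta\|e_j\|_*^2$
>
> $\qquad e_{j+1}:=e_0-P_je_0$; $j:=j+1$
>
> $v:=R+(e_0-e_j)$

Here $P_j$ is the orthogonal projector onto the combinations of $k_{a_0},\dots,k_{a_j}$ with matrix coefficients. Thus $P_je_0$ is the combination that interpolates $e_0$ at $a_0,\dots,a_j$. The stopping test requires the number $\|f\|$ and finitely many values of $f$, together with derivatives if $R$ has multiple poles.

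The analysis rests on a dual form of a Bernstein inequality of Pekarskii [Pe]. We include a proof with an explicit constant, using the Cauchy–Green formula as in [Dy].

**Lemma 2.1.** *If $h\in\mathcal R$ has degree at most $k$, then $|\langle e,h\rangle|\le\sqrt{24k}\,\|h\|\,\|e\|_*$ for all $e\in H^2$.*

*Proof.* We may assume $k=\deg h\ge1$. The entries of $h$ have numerators of degree less than $k$ and a common denominator $\prod_{j=1}^k(1-\lambda_jz)$ with $|\lambda_j|<1$. Put
$$\Theta(z):=\prod_{j=1}^k\frac{z-\bar\lambda_j}{1-\lambda_jz},\qquad\Omega:=\{z\in\mathbb D:|\Theta(z)|^2<\tfrac12\}.$$
On the unit circle, the entrywise conjugate of $h$ equals $zg\overline\Theta$, where $g$ is holomorphic on $\overline{\mathbb D}$ and $\|g\|=\|h\|$.

The Lipschitz function $\Phi:=\overline\Theta/\max(|\Theta|^2,\frac12)$ equals $2\overline\Theta$ in $\Omega$ and $1/\Theta$ outside. Write $e\cdot g$ for the sum of the entrywise products. The Cauchy–Green formula gives
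$$\langle e,h\rangle=\frac1{2\pi i}\oint(e\cdot g)\,\Phi\,dz=\frac2\pi\int_\Omega(e\cdot g)\,\overline{\Theta'} .$$
By the Cauchy–Schwarz inequality,
$$|\langle e,h\rangle|\le2\|e\|_*\Big(\frac1\pi\int_{\mathbb D}|g\Theta'|^2(1-|z|^2)\Big)^{1/2}\Big(\frac1\pi\int_\Omega\frac1{(1-|z|^2)^2}\Big)^{1/2}.\tag{2.2}$$
Power series expansion shows that $\frac1\pi\int_{\mathbb D}|w'|^2(1-|z|^2)\le\|w\|^2$ for $w\in H^2$. Since $g\Theta'=(g\Theta)'-g'\Theta$, the first square root in (2.2) is at most $2\|g\|$.

For the second, consider $u:=(1-|\Theta|^2)/(1-|z|^2)$, which is smooth and positive near $\overline{\mathbb D}$. By the Schwarz–Pick lemma,
$$\partial\bar\partial\log u=\frac1{(1-|z|^2)^2}-\frac{|\Theta'|^2}{(1-|\Theta|^2)^2}\ge0 .$$
The symmetry $u(1/\bar z)=u(z)|z|^2/|\Theta(z)|^2$ shows that the radial derivative of $\log u$ on the circle is $|\Theta'|-1$. Hence $\int_{\mathbb D}\partial\bar\partial\log u=\pi(k-1)/2$. As $\Theta$ covers the disc $k$ times,
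$$\int_\Omega\frac1{(1-|z|^2)^2}\le\frac{\pi(k-1)}2+k\int_{|w|^2<1/2}\frac1{(1-|w|^2)^2}\le\frac{3\pi k}2 .$$
Inserting both bounds in (2.2) proves the lemma. $\square$

**Proposition 2.1.** *Let $\|f-R\|\le D\tau$ with $D\ge1$, and put $k:=\deg R+n(f,\tau/2)$. Then **REDUCE** stops after $J\le216D^2k/\theta$ steps, and $\deg v\le\deg R+J\min(\ell_1,\ell_2)$.*

*Proof.* We follow the usual analysis of greedy algorithms [BCDD]. We may assume $\|e_0\|>\tau$. Take $R^\star$ of degree $n(f,\tau/2)$ with $\|f-R^\star\|\le\tau/2$, and put $h:=R^\star-R$. Then $\deg h\le k$ and $0<\|h\|\le\frac32D\tau$.

As long as $\|e_j\|>\tau$, orthogonality and Lemma 2.1 give
$$\|e_j\|^2=\langle e_j,h\rangle+\langle e_j,f-R^\star\rangle\le\sqrt{24k}\,\|h\|\,\|e_j\|_*+\tfrac12\|e_j\|^2 .$$
Therefore, with $\alpha:=\theta/(96k\|h\|^2)$,
$$\|e_{j+1}\|^2\le\|e_j\|^2-\theta\|e_j\|_*^2\le\|e_j\|^2-\alpha\|e_j\|^4 .$$
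This implies $\|e_0\|^{-2}\ge\alpha$ and $\|e_{j+1}\|^{-2}\ge\|e_j\|^{-2}+\alpha$. If $J$ steps are executed, then $J\alpha\le\|e_{J-1}\|^{-2}<\tau^{-2}$, which is the bound on $J$. Finally, a matrix multiple of $k_a$ has degree at most $\min(\ell_1,\ell_2)$. $\square$

**Corollary 2.1 (intermediate degrees).** *With $\beta':=\min(\beta,\mu/2)$, the functions $v_i$ in **ADAPT** satisfy*
$$\deg v_i\le\Big(\kappa+\frac{864(\kappa+1)}{\theta\mu^2}\min(\ell_1,\ell_2)\Big)\,n(f,\beta'\varepsilon_i).$$

*Proof.* By Theorem 2.1, Proposition 2.1 applies with $D=2/\mu$ and $k\le(\kappa+1)\,n(f,\beta'\varepsilon_i)$. $\square$

The size of the inputs of **NEARBEST** is thus governed by the optimal degree, even when $f$ is not rational.

## 3 The module NEARBEST

Let $0\neq F(z)=C(I-zA)^{-1}B$ be given. We compute the observability Gramian $\sum_k(A^*)^kC^*CA^k$ from its Lyapunov equation, factor out its kernel, and use it as the inner product. This does not increase the order or the spectral radius. Hence we may assume that $A$ has order $m$ and
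$$A^*A+C^*C=I,\qquad\rho(A)<1.\tag{3.1}$$

### 3.1 A convex substitute for the degree

For $n\ge1$ consider the semidefinite program
$$E_n:=\min\big\{\operatorname{tr}(B^*ZB):\ Z=Z^*,\ \ A^*ZA\preceq Z\preceq I,\ \ \operatorname{tr}(I-Z)\le n\big\}.\tag{3.2}$$
Feasible matrices satisfy $Z\succeq(A^*)^kZA^k\to0$, so they are positive semidefinite. We call $Z$ *strictly feasible* if all three inequalities in (3.2) are strict.

**Lemma 3.1.** $E_n\le\sigma_n(F)^2$.

*Proof.* By (3.1), $\mathcal Ox:=C(I-zA)^{-1}x$ is an isometry from $\mathbb C^m$ into the $\mathbb C^{\ell_1}$-valued Hardy space. The backward shift $Sw:=(w-w(0))/z$ is a contraction of that space, and $S\mathcal O=\mathcal OA$.

Let $R=\hat C(I-z\hat A)^{-1}\hat B$, with $\hat A$ stable and of order at most $n$. The space $\mathcal V$ of all functions $\hat C(I-z\hat A)^{-1}\xi$ has dimension at most $n$, is invariant under $S$, and contains the columns of $R$. Let $P$ be the orthogonal projector onto $\mathcal V$, and put $Z:=\mathcal O^*(I-P)\mathcal O$. Then
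$$x^*Zx=\operatorname{dist}(\mathcal Ox,\mathcal V)^2 .$$
Clearly $Z\preceq I$ and $\operatorname{tr}(I-Z)=\operatorname{tr}(\mathcal O^*P\mathcal O)\le n$. Moreover,
$$\operatorname{dist}(\mathcal OAx,\mathcal V)\le\|S\mathcal Ox-SP\mathcal Ox\|\le\operatorname{dist}(\mathcal Ox,\mathcal V),$$
so $A^*ZA\preceq Z$. Summing over the columns of $B$ gives $\operatorname{tr}(B^*ZB)\le\|F-R\|^2$. $\square$

### 3.2 From a feasible matrix to a reduced model

**Proposition 3.1.** *Let $1\le n\le N<m$, and let $Z$ be strictly feasible for (3.2). Then one can compute, at polynomial cost, an $R\in\mathcal R$ with $\deg R\le N$ and*
$$\|F-R\|^2\le c\,\operatorname{tr}(B^*ZB),\qquad c:=\frac{N+1}{N+1-n}.$$

*Proof.* **Step 1: Rescaling.** Let $\zeta$ be the $(N+1)$-th smallest eigenvalue of $Z$. Since $I-Z\succeq0$, we have $(N+1)(1-\zeta)\le\operatorname{tr}(I-Z)<n$. Thus $\zeta>1/c$. The matrix $I-\zeta^{-1}Z$ has $N'\le N$ positive eigenvalues, so
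$$I-\zeta^{-1}Z=U^*U-V^*V$$
for some $U$ with $N'$ rows and $V$ with $m-N'$ rows. Choose $L$ with $L^*L=c\,(Z-A^*ZA)$. By telescoping,
$$\sum_{k\ge0}|LA^kx|^2=c\,x^*Zx.\tag{3.3}$$

**Step 2: A strict contraction.** Put
$$W_1:=\begin{pmatrix}U\\VA\\L\end{pmatrix},\qquad W_2:=\begin{pmatrix}UA\\V\\C\end{pmatrix}.$$
By (3.1),
$$\begin{aligned}W_1^*W_1-W_2^*W_2&=(I-\zeta^{-1}Z)-A^*(I-\zeta^{-1}Z)A+L^*L-C^*C\\&=(c-\zeta^{-1})(Z-A^*ZA)\succ0 .\end{aligned}$$
Hence $\Gamma:=W_2(W_1^*W_1)^{-1}W_1^*$ has norm $\omega:=\|\Gamma\|_2<1$, and
$$\Gamma(Ux,\,VAx,\,Lx)=(UAx,\,Vx,\,Cx)\qquad\forall x\in\mathbb C^m.\tag{3.4}$$
Denote its blocks by $\Gamma_{ij}$, $1\le i,j\le3$.

**Step 3: The reduced model.** For an $(m-N')\times N'$ matrix $Y$ with $\|Y\|_2\le1$, define
$$A_Y:=(I-\Gamma_{12}Y)^{-1}\Gamma_{11},\quad\Psi(Y):=\Gamma_{21}+\Gamma_{22}YA_Y,\quad C_Y:=\Gamma_{31}+\Gamma_{32}YA_Y .$$
Then $\Gamma(\xi,YA_Y\xi,0)=(A_Y\xi,\Psi(Y)\xi,C_Y\xi)$, and consequently
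$$|A_Y\xi|^2+|\Psi(Y)\xi|^2\le\omega^2|\xi|^2+|YA_Y\xi|^2.\tag{3.5}$$
In particular $\|\Psi(Y)\|_2\le\omega$. By Brouwer's theorem, the Riccati equation $Y=\Psi(Y)$ has a solution with $\|Y\|_2\le1$. For this solution put
$$\hat A:=A_Y,\qquad\hat B:=UB,\qquad\hat C:=C_Y,\qquad R:=\hat C(I-z\hat A)^{-1}\hat B,$$
with $R=0$ if $N'=0$. Then
$$\Gamma(\xi,\,Y\hat A\xi,\,0)=(\hat A\xi,\,Y\xi,\,\hat C\xi)\qquad\forall\xi\in\mathbb C^{N'}.\tag{3.6}$$
By (3.5), the nonnegative form $\Pi(\xi):=|\xi|^2-|Y\xi|^2$ satisfies $\Pi(\hat A\xi)\le\Pi(\xi)-(1-\omega^2)|\xi|^2$. Thus $\sum_k|\hat A^k\xi|^2<\infty$ for all $\xi$, and $\rho(\hat A)<1$. So $R\in\mathcal R$ and $\deg R\le N$.

**Step 4: The error.** Let $x$ be a column of $B$. Put $x_k:=A^kx$, $\xi_k:=\hat A^kUx$, and
$$u_k:=Ux_k-\xi_k,\qquad w_k:=Vx_k-Y\xi_k,\qquad y_k:=Cx_k-\hat C\xi_k .$$
The $y_k$ are the Taylor coefficients of the corresponding column of $F-R$. Subtracting (3.6) from (3.4) gives $\Gamma(u_k,w_{k+1},Lx_k)=(u_{k+1},w_k,y_k)$. Hence
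$$|y_k|^2\le|Lx_k|^2+\big(|u_k|^2-|w_k|^2\big)-\big(|u_{k+1}|^2-|w_{k+1}|^2\big).$$
Since $u_0=0$ and $u_k,w_k\to0$, summation and (3.3) yield $\sum_k|y_k|^2\le c\,x^*Zx$. Summing over the columns proves the error bound.

**Step 5: Computing $Y$.** Consider the recursion
$$\xi_{k+1}=\Gamma_{11}\xi_k+\Gamma_{12}\phi_{k+1},\qquad\phi_k=\Gamma_{21}\xi_k+\Gamma_{22}\phi_{k+1}.$$
It is governed by a matrix pencil of order $m$. The pencil is regular, because $\omega<1$ excludes nonzero constant solutions. A square-summable solution with $\xi_0=0$ satisfies
$$\sum_k(|\xi_k|^2+|\phi_k|^2)\le\omega^2\sum_k(|\xi_k|^2+|\phi_k|^2),$$
and so vanishes. Hence the deflating subspace for the eigenvalues in $\mathbb D$ has dimension at most $N'$. By (3.6) it contains the graph of $Y$, and so equals that graph. One ordered generalized Schur decomposition therefore yields $Y$. $\square$

### 3.3 Optimality and cost

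**Theorem 3.1 (near-best $H^2$-model reduction).** *Let $F=C(I-zA)^{-1}B$, where $A$ has order $m$ and $\rho(A)<1$. Given $1\le n\le N$ and $\eta>0$, one can compute $R\in\mathcal R$ satisfying (1.1) at a cost polynomial in*
$$m,\quad\ell_1,\quad\ell_2,\quad\log\frac2{1-\rho(A)},\quad\log\Big(2+\frac{\|F\|}\eta\Big).$$

*Proof.* Assume (3.1). If $N\ge m$, return $F$. Otherwise, by Lemma 3.1 and Proposition 3.1, it suffices to find a strictly feasible $Z$ with $\operatorname{tr}(B^*ZB)\le E_n+\eta^2$.

We use the standard bound for the ellipsoid method [BN, Chapter 5]. Suppose that a convex body in $\mathbb R^D$ lies in a known ball of radius $r_1$ and contains a ball of radius $r_0$. Then $O(D^2\log(2+r_1/(r_0\epsilon)))$ steps produce a point of the body at which a given linear function exceeds its minimum by at most $\epsilon$ times its range. Each step requires one separation and $O(D^2)$ operations.

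For (3.2) we have $D=m^2$ and $r_1=\sqrt m$. Separation is an eigenvalue computation, and the range of the objective is at most $|B|^2=\|F\|^2$. To find $r_0$, let $X:=\sum_k(A^*)^kA^k$, so that $X-A^*XA=I$. Put
$$Z_0:=\Big(1-\frac1{2m}\Big)I+\frac{X}{4m\|X\|_2}.$$
Then
$$Z_0-A^*Z_0A\succeq\frac{I}{4m\|X\|_2},\qquad I-Z_0\succeq\frac I{4m},\qquad\operatorname{tr}(I-Z_0)\le\frac12 .$$
So $Z_0$ is strictly feasible, and we can take $r_0=(8m\|X\|_2)^{-1}$.

For $|z|=1$ we have $\|I-zA\|_2\le2$ and $|\det(I-zA)|\ge(1-\rho(A))^m$. Parseval's identity therefore gives
$$\|X\|_2\le\max_{|z|=1}\|(I-zA)^{-1}\|_2^2\le\Big(\frac2{1-\rho(A)}\Big)^{2m}.$$
Thus a feasible point within $\eta^2/2$ of the minimum is found at the stated cost. Its convex combination with $Z_0$, with weight $\min(1,\eta^2/(2\|F\|^2))$ on $Z_0$, is strictly feasible and within $\eta^2$ of the minimum. $\square$

**Corollary 3.1.** *For every $\kappa>1$ and $0<b<\sqrt{1-1/\kappa}$, there is a polynomial-time routine **NEARBEST** satisfying (2.1). Consequently, **ADAPT** is instance optimal in the sense of Theorem 2.1 with any prescribed $\kappa>1$ and $0<\beta<\sqrt{1-1/\kappa}$.*

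*Proof.* If $\|v\|\le\varepsilon$, return $0$. Otherwise apply Theorem 3.1 to $v$ for $n=1,2,\dots$, with $N=\lfloor\kappa n\rfloor$ and $\eta^2=(1-1/\kappa-b^2)\varepsilon^2$. Stop as soon as the error, computed from a Lyapunov equation, is at most $\varepsilon$.

Since $N+1>\kappa n$, the factor in (1.1) is at most $(1-1/\kappa)^{-1}$. So the test succeeds at the latest for $n=n(v,b\varepsilon)\le\deg v$. For the last assertion, choose $b>\beta$ and $\mu=(b-\beta)/(1+b)$. $\square$

**Remark 3.1 (a certificate).** Taking $N=n<m$ gives $E_n\le\sigma_n(F)^2\le(n+1)E_n$. The value of (3.2) can thus be used to assess a reduced model obtained by any other method.

**Remark 3.2 (continuous time).** The map $G\mapsto\frac{\sqrt2}{1+z}G\big(\frac{1-z}{1+z}\big)$ is an isometry from the Hardy space of the right half-plane onto $H^2$. It takes stable strictly proper functions of McMillan degree $n$ onto the elements of $\mathcal R$ of degree $n$. The results therefore carry over to continuous-time systems.

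## 4 Least-squares fitting of sampled data

Let $x_1,\dots,x_m\in\mathbb C$ be distinct nodes, with weights $\nu_j>0$ and data $f(x_j)\in\mathbb C^s$. In this section
$$\|e\|^2:=\sum_j\nu_j|e(x_j)|^2 .$$
A function of degree at most $n$ is a quotient $p/q$ with $p\in\mathbb P_n^s$ and $q\in\mathbb P_n$, where $\mathbb P_n$ denotes the polynomials of degree at most $n$ and $q$ vanishes at no node. This is the common-denominator form used in vector fitting. No stability constraint is imposed, either on our approximations or on their competitors. We write $\sigma_n$ for the infimum of $\|f-p/q\|$ over these quotients.

Fix $N\ge1$, and define on $\mathbb P_N$ the Hermitian form
$$M_0(q):=\min_{p\in\mathbb P_N^s}\|fq-p\|^2 .$$
If $M_0$ is singular, then $fq=p$ at all nodes for some $p$ and some $q\ne0$. Let $\tilde p\in\mathbb P_N^s$ interpolate $f$ at the at most $N$ nodes where $q$ vanishes. Then $(p+t\tilde p)/(q+t)\to f$ at every node as $t\to0$, so any tolerance can be met with degree $N$. From now on we assume $M_0\succ0$, which implies $m\ge N+2$.

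### 4.1 A modified error functional

Let $H$ be a positive definite form on $\mathbb P_N$, with orthonormal basis $q_0,\dots,q_N$. Define
$$K_H(x):=\sum_{k=0}^N|q_k(x)|^2=\max_{H(q)\le1}|q(x)|^2>0,$$
$$M_H(q):=\min_{p\in\mathbb P_N^s}\sum_j\nu_j\frac{|(fq-p)(x_j)|^2}{K_H(x_j)}.\tag{4.1}$$
Let $p_k$ be the minimizer for $q=q_k$. Let $0<\lambda_0\le\dots\le\lambda_N$ be the eigenvalues of the form $M_H$ relative to $H$. Our modified error functional is
$$E(H):=\sum_kM_H(q_k)=\sum_k\lambda_k .$$

**Lemma 4.1 (lower bound).** *For every $H\succ0$ and $0\le n\le N$, we have $(N+1-n)\lambda_0\le\sigma_n^2$.*

*Proof.* Let $p/q$ have degree at most $n$. The subspace $q\,\mathbb P_{N-n}$ of $\mathbb P_N$ has an $H$-orthonormal basis $q\pi_0,\dots,q\pi_{N-n}$, and $\sum_k|q\pi_k|^2\le K_H$. Using the numerators $p\pi_k$ in (4.1), we obtain
$$(N+1-n)\lambda_0\le\sum_kM_H(q\pi_k)\le\sum_j\nu_j\Big|\Big(f-\frac pq\Big)(x_j)\Big|^2\,\frac{\sum_k|(q\pi_k)(x_j)|^2}{K_H(x_j)}\le\Big\|f-\frac pq\Big\|^2.\qquad\square$$

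**Lemma 4.2 (upper bound).** *Suppose that the nodes lie on a line or circle. On that curve,*
$$r_H:=\frac{\sum_kp_k\overline{q_k}}{\sum_k|q_k|^2}$$
*is a rational function of degree at most $2N$ without poles, and $\|f-r_H\|^2\le E(H)$.*

*Proof.* On the curve, $\bar x$ is a Möbius function of $x$. Multiplying the numerator and denominator of $r_H$ by the $N$-th power of the denominator of this Möbius function gives polynomials of degree at most $2N$. There are no poles on the curve because $K_H>0$. Finally,
$$f-r_H=K_H^{-1}\sum_k(fq_k-p_k)\overline{q_k},$$
so the Cauchy–Schwarz inequality gives $|f-r_H|^2\le K_H^{-1}\sum_k|fq_k-p_k|^2$ at every node. $\square$

Positive denominators of doubled degree also appear in the $H^\infty$ relaxation of [Me]. The two lemmas give the factor in (1.1) once the eigenvalues $\lambda_k$ are equal.

### 4.2 Balancing the eigenvalues

For positive definite forms, let $d(H,H')$ be the logarithm of the ratio of the largest to the smallest eigenvalue of $H'$ relative to $H$. This is Hilbert's projective metric [Bu], and it satisfies the triangle inequality. We need to make $d(H,M_H)=\log(\lambda_N/\lambda_0)$ small. Put
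$$\gamma:=\frac{\max_{i,j}|x_i-x_j|}{\min_{i\ne j}|x_i-x_j|},\qquad\chi:=\frac{\sum_j\nu_j}{\min_j\nu_j},\qquad\Delta:=4N\log\gamma+7\log\chi .$$

**Lemma 4.3.** *For all $H,H'\succ0$, we have $d(M_H,M_{H'})\le d(H,H')$ and $d(M_0,M_H)\le\Delta$.*

*Proof.* If $H'\preceq aH$, then $K_{H'}\ge K_H/a$, and hence $M_{H'}\preceq aM_H$. Applying this in both directions proves the first claim.

For the second, let $\mathcal S$ consist of $N+1$ nodes with the smallest values of $K_H$, and let $K_*$ be the largest of those values. Let $\mathcal I$ denote polynomial interpolation on $\mathcal S$. Lagrange's formula gives, at every node,
$$|\mathcal Ie(x_j)|\le\Lambda\max_{\mathcal S}|e|,\qquad\Lambda:=(N+1)\gamma^N .$$
Applying this to polynomials with $H(q)\le1$ shows that $K_H(x_j)\le\Lambda^2K_*$. Therefore $M_H\succeq(\Lambda^2K_*)^{-1}M_0$.

Conversely, let $e=fq-p$ attain $M_0(q)$, and use the numerator $p+\mathcal Ie$ in (4.1). The residual $e-\mathcal Ie$ vanishes on $\mathcal S$, and $K_H\ge K_*$ at the other nodes. Thus
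$$M_H(q)\le K_*^{-1}\|e-\mathcal Ie\|^2\le K_*^{-1}(1+\Lambda\sqrt\chi)^2M_0(q).$$
It follows that $d(M_0,M_H)\le\log(4\chi\Lambda^4)$. This is at most $\Delta$ because $\chi\ge m\ge N+2$. $\square$

We now identify forms with matrices in a basis for which $M_0=I$. The following is a version of Halpern's iteration [Ha] for the metric $d$, and we analyze it as in [SS].

> $H=\mathbf{BALANCE}(N,\delta)$
>
> $H_0:=I$; $t:=0$
>
> while $d(H_t,M_{H_t})>\delta$ do
>
> $\qquad H_{t+1}:=(M_{H_t})^{t/(t+2)}$; $t:=t+1$
>
> $H:=H_t$

**Proposition 4.1.** *The iterates satisfy $d(H_t,M_{H_t})\le4\Delta/(t+2)$.*

*Proof.* The Löwner–Heinz inequality states that $0\prec X\preceq Y$ implies $X^\alpha\preceq Y^\alpha$ for $0\le\alpha\le1$. Hence $d(X^\alpha,Y^\alpha)\le\alpha\,d(X,Y)$. Also $d(X^\alpha,X^{\alpha'})=|\alpha-\alpha'|\,d(I,X)$.

Let $\alpha_t:=t/(t+2)$ and $d_t:=d(H_t,H_{t+1})$, so that $d_0=0$. For $t\ge1$, Lemma 4.3 gives
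$$d_t\le\alpha_td_{t-1}+(\alpha_t-\alpha_{t-1})\Delta,$$
that is,
$$(t+1)(t+2)\,d_t\le t(t+1)\,d_{t-1}+2\Delta .$$
Thus $(t+1)(t+2)d_t\le2t\Delta$, and $d_t\le2\Delta/(t+2)$. Adding $d(H_{t+1},M_{H_t})\le(1-\alpha_t)\Delta=2\Delta/(t+2)$ completes the proof. $\square$

### 4.3 Optimality properties

**Theorem 4.1 (near-best rational least squares).** *Let $0<\delta\le1$. The routine **BALANCE** costs*
$$O\big(\delta^{-1}s\,mN^2(N\log\gamma+\log\chi)\big)$$
*operations. If the nodes lie on a line or circle, then its output gives a function $r_H$ of degree at most $2N$, without poles on that curve, such that*
$$\|f-r_H\|^2\le e^\delta\,\frac{N+1}{N+1-n}\,\sigma_n^2\qquad\forall\,0\le n\le N .$$

*Proof.* By Proposition 4.1 there are $O(\Delta/\delta)$ iterations. Each solves a weighted linear least-squares problem of size $m\times(N+1)$ with $s(N+1)$ right-hand sides, and takes a bounded number of spectral decompositions of order $N+1$. This costs $O(smN^2)$.

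On termination $\lambda_N\le e^\delta\lambda_0$, so Lemma 4.1 gives
$$E(H)\le e^\delta(N+1)\lambda_0\le e^\delta\,\frac{N+1}{N+1-n}\,\sigma_n^2.\tag{4.2}$$
Lemma 4.2 completes the proof. $\square$

The bound on the cost does not depend on the data values, and no initial poles are needed. Only Lemma 4.2 used the position of the nodes. For arbitrary nodes, a random combination of the denominators can take its place. This avoids doubling the degree but loses a logarithm.

**Corollary 4.1 (arbitrary nodes).** *Let the nodes be arbitrary distinct points of $\mathbb C$, and let $H$ be the output of **BALANCE**. Let $g_0,\dots,g_N$ be independent standard complex Gaussian variables. With probability at least $1/4$, the function $r:=\sum_kg_kp_k/\sum_kg_kq_k$, of degree at most $N$, satisfies*
$$\|f-r\|^2\le2e^\delta\big(1+\log(4m)\big)\frac{N+1}{N+1-n}\,\sigma_n^2\qquad\forall\,0\le n\le N .$$

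*Proof.* Put
$$\zeta_j:=K_H(x_j)^{-1/2}\sum_kg_kq_k(x_j),\qquad y_j:=K_H(x_j)^{-1/2}\sum_kg_k(fq_k-p_k)(x_j).$$
Then $(f-r)(x_j)=y_j/\zeta_j$ and $\sum_j\nu_j\mathbb E|y_j|^2=E(H)$. Each $|\zeta_j|^2$ is exponentially distributed with mean one.

Write $y_j=a_j\zeta_j+y_j'$, where $a_j$ is deterministic and $y_j'$ is centered and independent of $\zeta_j$. With $\tau:=1/(4m)$,
$$\mathbb E\big[|y_j/\zeta_j|^2\,\mathbf 1_{\{|\zeta_j|^2\ge\tau\}}\big]\le|a_j|^2+\mathbb E|y_j'|^2\int_\tau^\infty\frac{e^{-t}}t\,dt\le\big(1+\log(4m)\big)\,\mathbb E|y_j|^2 .$$
By Markov's inequality, the weighted sum of these truncated terms is at most $2(1+\log(4m))E(H)$ with probability at least $1/2$. The probability that some $|\zeta_j|^2$ is less than $\tau$ is at most $1/4$. The claim now follows from (4.2). $\square$
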